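\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Comoving black holes and the energy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of a spherical black hole in a spatially flat Friedmann universe is studied under the requirement that the dominant energy condition hold everywhere. First, exact solutions sourced by a single perfect fluid are constructed in every initially decelerating background whose equation of state parameter $w\in[-1,1]$ does not increase, including radiation plus dust plus a cosmological constant. Their apparent horizon is regular and follows any prescribed comoving or faster law, at least until it reaches one third of the Hubble radius. A second, explicit family allows non-monotonic $w$ and any non-decreasing law for a sufficiently small hole, and is exactly Friedmannian outside a sub-Hubble sphere. It contains exactly comoving event horizons, as well as event horizons of constant area. Together with a converse bound, this shows that a black hole with an exact Friedmann exterior can obey $M\propto a^k$ forever if and only if $k\geq0$ and $a^kH$ is bounded.
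\end{abstract}

\maketitle

\section{Introduction}

Can a black hole made of physically acceptable matter expand together with the universe? The question goes back to McVittie \cite{McVittie} and to Einstein and Straus \cite{ES}, whose central objects keep a constant mass in a Friedmann-Lema\^itre-Robertson-Walker (FLRW) background. Price \cite{Price} later found that a bound system in de Sitter space either comoves or resists the expansion. Faraoni and Jacques \cite{FJ} argued that this ``all or nothing'' behaviour is special to de Sitter space. They proposed exact solutions in which the horizon radius $R_h$ is proportional to the scale factor $a(t)$ of a generic background. Those solutions need an imperfect fluid whose flow becomes superluminal, or whose heat current diverges, near the horizon. Their paper asked, but did not settle, whether an arbitrary FLRW universe can contain a black hole with a regular horizon and with the energy conditions satisfied everywhere.

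Later work has shown how restrictive these demands are. The comoving metric of Ref.~\cite{FJ} is the non-rotating Thakurta metric, and its putative horizon is a curvature singularity \cite{CG,HMS}. The Sultana-Dyer \cite{SD} and Culetu classes have regular comoving event horizons, but violate all the standard energy conditions at late times \cite{SMH}. Cadoni {\em et al.} \cite{Cadoni} recently obtained regular horizons in arbitrary backgrounds with an anisotropic fluid. They find that the dominant energy condition (DEC) generically fails, typically near the horizon.

Good behaviour is known in more special situations. Lema\^itre-Tolman models describe black holes in a dust universe \cite{KH,FM}, where secondary infall gives the law $M\propto t^{2/3}\propto a$ \cite{Bertschinger}. Versions with pressure have been studied for particular profiles \cite{GCSF} or numerically \cite{Moradi}. A Vaidya region can also be matched to a universe with pressure \cite{Hacyan,Fayos}, but the junction conditions then dictate the mass function.

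There is further motivation in the debated evidence for a ``cosmological coupling'' $M\propto a^k$ of supermassive black holes \cite{Farrah}. Faraoni and Rinaldi have argued that a regular event horizon cannot be static \cite{FR24}, and that apparent horizons must become comoving \cite{FR26}. They left open the case with a radial flux. Regular horizons of constant radius have instead been constructed in Ref.~\cite{Nojiri}. It is therefore desirable to know exactly which growth laws the energy conditions permit.

Here we obtain three results. Result~1 gives exactly comoving, or faster growing, black holes sourced by one perfect fluid, which inherits every standard energy condition obeyed by the background. Result~2 gives black holes obeying the DEC for an arbitrary non-decreasing law and an essentially arbitrary background with $|P|<\rho$. Result~3 is a converse, which turns Result~2 into a necessary and sufficient condition. To our knowledge, no earlier construction combines a prescribed growth law, a regular horizon, and the DEC in general backgrounds with pressure.

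Sec.~II analyses the motion of a spherical shell, and Sec.~III assembles such shells into the perfect fluid solutions. Sec.~IV presents the second family, Sec.~V derives the converse, and Sec.~VI discusses the results.

We set $G=c=1$. The background is spatially flat and expanding, with density $\rho_b$, pressure $P=w\rho_b$, Hubble function $H=\dot a/a$, and deceleration parameter $q=(1+3w)/2$, so that $\dot H=-(1+q)H^2$. By an apparent horizon we mean a future outer trapping horizon \cite{Hayward} foliated by round spheres. Its Misner-Sharp mass is $M=R_h/2$.

\section{A spherical shell in a FLRW universe: phase plane analysis}

In this section and the next, the background is smooth for $t\geq t_0$ and satisfies
\begin{equation}\label{H1}
-1\leq w\leq1\;,\qquad \dot w\leq0\;,\qquad w_0\equiv w(t_0)>-1/3\;.
\end{equation}
Thus $-1\leq q\leq q_0\leq2$ and $q_0>0$. Monotonicity is automatic for a mixture of non-interacting fluids with positive densities and constant $w_i$, because $dw/d\ln a=-3\sum_i(\rho_i/\rho_b)(w_i-w)^2$. To select initial data, we continue the background to $t<t_0$ with $w=w_0$. This does not affect the equations solved for $t\geq t_0$.

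We use the known spherical perfect fluid metrics with uniform pressure \cite{Szafron,BonaStela},
\begin{equation}\label{metric1}
ds^2=-dt^2+\frac{R_r^2}{W^2}\,dr^2+R^2d\Omega^2\;,\qquad R=rA\big(t,\kappa(r)\big)\;,\qquad W=\sqrt{1-\kappa r^2}\;,
\end{equation}
where $R_r=\partial R/\partial r$ and the fluid moves along $\partial_t$. In terms of the Misner-Sharp mass $m=R(\dot R^2+\kappa r^2)/2$, the Einstein equations are
\begin{equation}\label{einstein}
m_r=4\pi\rho R^2R_r\;,\qquad \dot m=-4\pi PR^2\dot R\;.
\end{equation}
We take $P(t)$ to be the background pressure. The first equation gives $\rho$, and the second is solved by
\begin{equation}\label{shell}
2A\ddot A+\dot A^2+\kappa=-8\pi P(t)A^2\;.
\end{equation}
The tangential pressure equals $P$ by the Bianchi identity. This matter is the fluid of zero sound speed with Lagrangian $P(\Phi)-\frac12\Xi\,(\nabla^c\Phi\nabla_c\Phi+1)$, where $\Phi=t$ and the multiplier is $\Xi=\rho+P$ \cite{LSV}. Its spherical collapse has been studied in the context of structure formation \cite{Creminelli}. For constant $P$ it is ordinary dust with a cosmological constant.

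Let a prime denote the derivative with respect to $N=\ln a$ at fixed $\kappa>0$, and define
\begin{equation}\label{vars}
\Theta=1-\frac{\dot A}{HA}\;,\qquad 2\sigma\Theta=\frac{\kappa}{H^2A^2}\;,\qquad
D=\frac{\dot A^2+\kappa}{H^2A^2}=(\Theta-1)^2+2\sigma\Theta\;.
\end{equation}
The shell is collapsing when $\Theta>1$, and $D$ is its mean interior density in units of $\rho_b$. Since $-8\pi P=(1-2q)H^2$, eq.~(\ref{shell}) becomes
\begin{equation}\label{LV}
\frac{\sigma'}{\sigma}=2+q-\sigma+\frac{\Theta}{2}\;,\qquad
\frac{\Theta'}{\Theta}=\sigma+q-2+\frac{3\Theta}{2}\;.
\end{equation}
It also gives
\begin{equation}\label{aux}
\frac{2\ddot A}{A}=-H^2(D+3w)\;,\qquad (H^2D)'=3H^2(\Theta-1)(D+w)\;.
\end{equation}

For $t\leq t_0$ the system (\ref{LV}) is autonomous. It has a saddle at $(\sigma,\Theta)=(2+q_0,0)$, with eigenvalues $-(2+q_0)$ and $2q_0$. We place every shell on the unstable branch with $\Theta>0$, which is the growing mode, and set
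\begin{equation}
A=a\,e^{-s}\;,\qquad s=\int_{-\infty}^N\Theta\,dN\;.
\end{equation}
Translations of $N$ along this branch produce each value of the first integral $\kappa=2\sigma\Theta H^2A^2$ once. For $t\leq t_0$, therefore, $\sigma$, $\Theta$ and $s$ are analytic functions of the single variable $\kappa/\dot a^2$, with $\Theta\simeq\kappa/[2(2+q_0)\dot a^2]$ when it is small. Evolving forward defines $A(t,\kappa)$, which is smooth in $\kappa$ down to $A(t,0)=a(t)$. Both $\sigma$ and $\Theta$ remain positive.

We repeatedly use an elementary fact. A linear system $x'={\cal M}x+c$ with non-negative source and non-negative off-diagonal coefficients, called cooperative, preserves the non-negativity of all components of $x$. Components that start positive then stay positive.

\subsection{Turnaround and collapse}

The quantity $g=\sigma-2-q$ vanishes as $N\to-\infty$ and obeys $g'=-\sigma g+\sigma\Theta/2-q'$. Since $q'\leq0$,
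\begin{equation}\label{b1}
\sigma>2+q
\end{equation}
at all times. In particular $\Theta'>2q_0\Theta$ for $t\leq t_0$, so the unstable branch reaches $\Theta=1$.

Next, $E=\sigma-1-\Theta/2$ starts from $1+q_0$ and obeys
\[
E'=\left(1+q-\sigma-\Theta/2\right)E+(1+q)+\Theta(1-\Theta)\;.
\]
It stays positive while $\Theta\leq1$. In the same range $F=\sigma-q_0-5/2$, which starts negative, obeys $F'\leq-\sigma F$. At the first time when $\Theta=1$ we thus have
\begin{equation}\label{b2}
3<D=2\sigma<5+2q_0=6+3w_0\;.
\end{equation}

For the subsequent motion, write $\tilde\sigma=\sigma-3/2$ and $\tilde\Theta=\Theta-1$. Then
\[
\tilde\sigma'=\sigma\left(1+q-\tilde\sigma+\tilde\Theta/2\right)\;,\qquad
\tilde\Theta'=\Theta\left(1+q+\tilde\sigma+3\tilde\Theta/2\right)
\]
is cooperative. Hence $\tilde\sigma$ stays positive, and $\Theta$ increases strictly and diverges in a finite time. At that time $A\to0$, and we say that the shell is crushed. Moreover, $[\ln(\sigma\Theta^{-1/3})]'=\frac43(2+q/2-\sigma)$ is negative when $\sigma>3$, and $\sigma<9/2$ at turnaround. Every collapsing shell therefore satisfies
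\begin{equation}\label{b3}
\Theta'>0\;,\qquad \frac32<\sigma<\frac92\,\Theta^{1/3}\;,\qquad D>3\Theta>3\;.
\end{equation}
By eq.~(\ref{aux}) it also has $\ddot A<0$, $(H^2D)'>0$ and $D'>0$.

\subsection{Neighbouring shells}

Label the shells by $\lambda=-\ln\kappa$. Since $s'=\Theta>0$, we may use $(s,\lambda)$ as coordinates. The symbol $\partial_\lambda$ will always mean the derivative at fixed $s$. Define
\begin{equation}
\phi=\partial_\lambda N\;,\qquad \mu=-\partial_\lambda\ln\sigma\;,\qquad \nu=-\partial_\lambda\ln\Theta\;.
\end{equation}
The equations of motion read
\[
\partial_sN=\frac1\Theta\;,\qquad \partial_s\ln\sigma=\frac{2+q-\sigma}{\Theta}+\frac12\;,\qquad
\partial_s\ln\Theta=\frac{\sigma+q-2}{\Theta}+\frac32\;.
\]
Applying $\partial_\lambda$, with $\partial_\lambda q=q'\phi$, and multiplying by $\Theta$ gives
\[
\phi'=\nu\;,\qquad \mu'=-q'\phi-\sigma\mu+(\sigma-2-q)\nu\;,\qquad \nu'=-q'\phi+\sigma\mu-(\sigma+q-2)\nu\;.
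\]
In terms of $\omega=\nu-\mu$, this is
\begin{equation}\label{coop}
\begin{aligned}
\phi'&=\mu+\omega\;,\\
\mu'&=-q'\phi-(2+q)\mu+(\sigma-2-q)\,\omega\;,\\
\omega'&=4\mu-(2\sigma-4)\,\omega\;.
\end{aligned}
\end{equation}
This system is cooperative, by $q'\leq0$ and eq.~(\ref{b1}). For $t\leq t_0$ the variables depend only on $2q_0N-\lambda$, so that $\phi=1/(2q_0)$ and $\mu=\omega=0$ there. It follows that
\begin{equation}\label{mono}
\phi>0\;,\qquad \nu\geq\mu\geq0
\end{equation}
throughout the nonlinear evolution.

We need the consequences of (\ref{mono}) for the function
\begin{equation}
L=\ln(1+B)\;,\qquad B=\frac{\dot A^2}{\kappa}=\frac{(\Theta-1)^2}{2\sigma\Theta}\;.
\end{equation}
On a collapsing shell, direct differentiation and eq.~(\ref{aux}) give
\begin{equation}\label{Lder}
\partial_\lambda\ln B=-(\nu-\mu)-\frac{2\nu}{\Theta-1}\;,\qquad
\partial_sL=\frac{(\Theta-1)(D+3w)}{\Theta D}=1-\frac{D-3w(\Theta-1)}{\Theta D}\;.
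\end{equation}
Using $D>3\Theta$ and $|w|\leq1$, we conclude that
\begin{equation}\label{Lineq}
\partial_\lambda L\leq0\;,\qquad 0<\partial_sL<1\;.
\end{equation}
By eq.~(\ref{b3}), $L$ increases from $0$ at turnaround to $+\infty$ when the shell is crushed.

\subsection{The energy density}

Consider a profile $\kappa(r)$ whose slope satisfies
\begin{equation}\label{slope}
0\leq n\leq1\;,\qquad n\equiv-\frac13\frac{d\ln\kappa}{d\ln r}\;.
\end{equation}
At fixed time $ds=-\phi\Theta\,d\lambda$, so that
\begin{equation}\label{Rr}
R_r=A\,(1+3n\phi\Theta)\geq A>0\;.
\end{equation}
There are no shell crossings.

Let $\theta=\partial_t\ln(R^2R_r)$ and $\Sigma_{ab}$ be the expansion and shear of the fluid, and set $X=\rho-\rho_b$ and $Y=3H-\theta$. The flow is geodesic and irrotational. Subtracting the background versions of the continuity and Raychaudhuri equations gives the exact system
\begin{equation}
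\dot X=-\theta X+(\rho_b+P)\,Y\;,\qquad
\dot Y=4\pi X-\frac{3H+\theta}{3}\,Y+\Sigma_{ab}\Sigma^{ab}\;,
\end{equation}
which is again cooperative. At early times eqs.~(\ref{einstein}) and (\ref{Rr}), with $m=\frac{4\pi}{3}\rho_bDR^3$, give
\[
X/\rho_b=2(1+q_0)(1-n)\,\Theta+O(\Theta^2)\;,\qquad Y/H=3(1-n)\,\Theta+O(\Theta^2)\;.
\]
For $n<1$ both are initially positive and hence remain so. The case $n=1$ follows by continuity, since $\rho$ depends only on $(t,\kappa,n)$. Thus (\ref{slope}) implies
\begin{equation}\label{over}
\rho(t,r)\geq\rho_b(t)
\end{equation}
along the whole history of the shell.

\section{New exact solutions: comoving black holes from a single perfect fluid}

We now prescribe the horizon and solve for the profile.

\medskip\noindent
{\bf Result 1.} {\em Let the background satisfy (\ref{H1}). Let $R_h(t)>0$ be smooth on $I=[t_1,t_2]$ or $I=[t_1,\infty)$, where $t_1>t_0$, with
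\begin{equation}\label{law}
\frac{d}{dt}\left(\frac{R_h}{a}\right)\geq0\;,\qquad HR_h\leq\frac{1}{\sqrt{6+3w_0}}\;.
\end{equation}
If $I$ is unbounded, assume also that $HR_h\to0$. Then there is a perfect fluid solution (\ref{metric1}) such that:

i) the pressure is $P(t)$ and $\rho\geq\rho_b(t)$ everywhere;

ii) at each $t\in I$ there is an apparent horizon of areal radius exactly $R_h(t)$, with no future trapped round sphere outside it;

iii) the only singularity at $t\geq t_0$ is that of the crushed shells, and it is hidden inside the horizon;

iv) the metric tends to the background as $r\to\infty$, and outgoing radial light rays emitted far enough away escape to infinity.}
\medskip

The metric is smooth except for finite density jumps across at most two comoving spheres. By i), the DEC holds everywhere, and the strong energy condition holds whenever it holds in the background. The second condition in (\ref{law}) is always met if $HR_h\leq1/3$.

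\subsection{Construction of the profile}

The radial null expansions are proportional to $\dot R\pm W$. A future marginal sphere has $\dot R=-W<0$. Equivalently, it lies on a collapsing shell and satisfies
\begin{equation}\label{AH}
\kappa r^2=e^{-L}\;,\qquad\mbox{that is,}\qquad R^{-2}=H^2D\;.
\end{equation}

Fix $t\in I$. Shells with large $\lambda$ have small $\Theta$, and those with very negative $\lambda$ were crushed before $t_0$. Since $\phi>0$, the surviving shells form a half-line $\lambda>\lambda_*$. Continuous dependence and the monotonicity of $\Theta$ after turnaround show that $\Theta\to\infty$ as $\lambda\to\lambda_*^+$. By (\ref{b3}) and (\ref{mono}),
\[
\left.\frac{\partial\Theta}{\partial\lambda}\right|_t=-\nu\Theta-\phi\Theta'<0\;,\qquad
\left.\frac{\partial D}{\partial\lambda}\right|_t=-2\Theta(\Theta-1)\nu-2\sigma\Theta(\mu+\nu)-\phi D'<0\;,
\]
for $\Theta\geq1$ and $\Theta>1$, respectively. The collapsing shells therefore form an interval of $\lambda$, on which $D$ decreases from $+\infty$ to its turnaround value. That value is below $6+3w_0$ by eq.~(\ref{b2}).

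By (\ref{law}), exactly one collapsing shell $\lambda_h(t)$ has $H^2D=R_h^{-2}$, and it depends smoothly on $t$. Furthermore $\dot\lambda_h>0$. Indeed, $R_h^{-2}$ decreases, whereas $H^2D$ increases with $t$ at fixed $\lambda$ and decreases with $\lambda$ at fixed $t$.

Assign to this shell the radial coordinate $r_h=R_h/A$, so that eq.~(\ref{AH}) holds. Along the resulting curve in the $(s,\lambda)$ plane,
\begin{equation}\label{logs}
2\ln\frac{R_h}{a}=\lambda-L-2s\;,\qquad 2\ln(\kappa r_h^3)=\lambda-3L\;.
\end{equation}
For increments toward the future, the first condition in (\ref{law}) reads
\[
(2+\partial_sL)\,ds\leq(1-\partial_\lambda L)\,d\lambda\;.
\]
If $ds>0$, eq.~(\ref{Lineq}) then gives
\[
3\,\partial_sL\,ds<(2+\partial_sL)\,ds\leq(1-\partial_\lambda L)\,d\lambda\leq(1-3\,\partial_\lambda L)\,d\lambda\;.
\]
If $ds\leq0$, the first member is trivially smaller than the last. In either case
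\begin{equation}\label{key}
2\,d\ln(\kappa r_h^3)=(1-3\,\partial_\lambda L)\,d\lambda-3\,\partial_sL\,ds>0\;.
\end{equation}
Since $\kappa$ decreases and $\kappa r_h^3$ increases, $r_h$ increases strictly. Eliminating $t$ defines a smooth profile $\kappa(r)$ with $0<n<1$. Comoving or faster growth thus forces the condition (\ref{slope}), under which eq.~(\ref{over}) was derived.

We complete the profile by taking $\kappa$ constant for $r\leq r_1\equiv r_h(t_1)$, which gives a homogeneous core with a regular centre. If $I$ is bounded, we take $\kappa r^3$ constant for $r\geq r_2\equiv r_h(t_2)$. Both $R$ and $W$ are continuous across these geodesic junctions, so the Darmois conditions hold and there are no surface layers. Everywhere $0\leq n\leq1$ and $\kappa r^2<1$. This proves i), and the curvature is finite wherever $A>0$.

If $I$ is unbounded, then $D\to\infty$ along the horizon, and eq.~(\ref{b3}) gives
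\[
\kappa r_h^2=\frac{2\sigma\Theta}{D}<\frac{9\,(1+\sqrt D)^{4/3}}{D}\longrightarrow0\;.
\]
As $\kappa r_h^3$ increases, $r_h\to\infty$. In both cases, then, the profile is defined for all $r$, and $\kappa r^2\to0$ as $r\to\infty$. At fixed $t$ it follows that $W\to1$, $R/r\to a$, $R_r\to a$ and $\rho\to\rho_b$.

\subsection{Causal structure}

By eq.~(\ref{AH}) and the monotonicity of $L$, each collapsing shell with $r>0$ becomes trapped at a unique time, before it is crushed, and remains trapped. On the constructed range this time increases with $r$. The same is true for $r>r_2$. There the differential (\ref{key}) vanishes, so $d\lambda>0$ implies $ds>0$ and $dN=\phi\,d\lambda+ds/\Theta>0$. The marginal sphere $r=r_h(t)$ thus moves outward for all $t\geq t_1$, and no round sphere outside it is future trapped.

Differentiating $R=2m$ along this surface with eq.~(\ref{einstein}) gives its speed relative to the fluid,
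\begin{equation}
V=\frac{R_r}{W}\frac{dr_h}{dt}=\frac{1+8\pi PR^2}{1-8\pi\rho R^2}\;.
\end{equation}
The numerator equals $1+3w/D>0$. Since $V$ is positive and finite, the denominator is positive too. Adding the two gives $4\pi(\rho-P)R^2<1$, which is the condition for the horizon to be outer (see eq.~(\ref{outer}) below). This proves ii).

Since $\rho+P\geq0$, we also have $V\geq1$. No future-directed causal curve can leave the region $\{t\geq t_1,\ r\leq r_h(t)\}$. This region contains all the crushing events, including that of the core, which is simultaneous with that of the shell $r_1$. This proves iii).

Finally, consider radii beyond which $\kappa r^2\leq1/6$. Shells with $\Theta\geq1$ there have $H^2R^2=\kappa r^2/(2\sigma\Theta)<1/18$. Hence $\dot R>0$ wherever $HR\geq1/4$, and at such points an outgoing radial light ray obeys
\[
\frac{d(HR)}{dt}=H(\dot R+W)-(1+q)H^2R\geq H\left(\sqrt{5/6}-3HR\right)\;.
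\]
This is positive at $HR=1/4$. A ray that starts in this region with $HR>1/4$ therefore stays in it and never meets a collapsing shell. Along the ray $dR/dt\geq\sqrt{5/6}$, so $R\to\infty$. This completes the proof of iv), and shows that the hole has an event horizon.

\subsection{A localized seed}

Comoving growth need not be tuned. Let $w$ be constant, with $-1/3<w\leq1$, and let $\kappa r^3$ be constant at large $r$. The linear density contrast is proportional to $1-n$, so this is the growing mode outside a localized overdensity.

By eq.~(\ref{logs}), $R_h/a=\kappa r_h^3\,e^{L-s}$, where $L$ now depends on $s$ alone. Eq.~(\ref{Lder}) gives $0<1-\partial_sL<2/\Theta$. The integral of $ds/\Theta$ is the finite number of e-folds left before crushing, so $L-s$ has a finite limit as $s\to\infty$. Along the horizon $L=-\ln(\kappa r_h^2)\to\infty$, hence $s\to\infty$ and $R_h/a$ tends to a positive constant. For this fluid, the secondary infall law $M\propto a$ of dust \cite{Bertschinger} extends to the relativistic horizon for every such $w$.

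\section{Black holes in arbitrary FLRW backgrounds: imperfect fluid}

We now drop the monotonicity of $w$ and the requirement of fast growth. The background is any smooth one which, at all times after its Big Bang, satisfies
\begin{equation}\label{H2}
|w|\leq\bar w<1\;,\qquad |dw/d\ln a|\leq C_0
\end{equation}
for some constants $\bar w$ and $C_0$. It may accelerate and decelerate in any order. The estimates for the DEC below are local in time. On a compact time interval they therefore apply to every smooth background with $|P|<\rho_b$.

Label each ingoing radial light cone by the cosmic time $v$ at which it would reach the centre of the unperturbed background, and write $H_*=H(v)$.

\medskip\noindent
{\bf Result 2.} {\em For every sufficiently small $\epsilon>0$, depending only on $\bar w$ and $C_0$, the following holds. Let $R_h(v)>0$ be smooth and non-decreasing for $v\geq v_1$, with $H_*R_h\leq\epsilon^2$. Then the metric (\ref{metric2}), (\ref{fdef}) below is smooth for $R>0$, satisfies the DEC everywhere, is exactly FLRW for $HR\geq1/14$, and describes a black hole with apparent horizon $R=R_h(v)$.

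Moreover, let $R_e(v)=c\,a(v)^k$ with $c>0$, $0\leq k\leq3$, and $H_*R_e\leq\epsilon^2$ for $v\geq v_1$. Then $R_h$ can be chosen so that the event horizon is exactly $R=R_e(v)$.}

\subsection{The line element}

Consider
\begin{equation}\label{metric2}
ds^2=-b^2f\,dv^2+2b\,dv\,dR+R^2d\Omega^2\;,
\end{equation}
with radial null vectors $e_-=-\partial_R$ and $e_+=b^{-1}\partial_v+\frac12f\partial_R$, for which $e_+\cdot e_-=-1$. Subscripts $v$ and $R$ denote partial derivatives. With $\gamma=b_R/(bR)$, the independent components of the Einstein tensor are
\begin{align}
G_{--}&=2\gamma\;,\qquad G_{++}=\frac{\gamma f^2}{2}-\frac{f_v}{bR}\;,\qquad
G_{+-}=\frac{1-(Rf)_R}{R^2}-\gamma f\;,\label{G1}\\
G_\perp&\equiv G^\theta{}_\theta=\frac{(Rf)_{RR}}{2R}+\frac32\gamma Rf_R+f\left(2\gamma+R\gamma_R+R^2\gamma^2\right)+\frac{R\gamma_v}{b}\;.\label{G2}
\end{align}
When $G_{++}$ and $G_{--}$ are positive, the rest frame density and radial pressure are $(\sqrt{G_{++}G_{--}}\pm G_{+-})/8\pi$. The DEC is a closed condition, so it holds whenever
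\begin{equation}\label{DEC}
G_{--}\geq0\;,\quad G_{++}\geq0\;,\quad G_{+-}\geq0\;,\qquad |G_\perp|\leq G_{+-}+\sqrt{G_{++}G_{--}}\;.
\end{equation}

Inside its Hubble sphere, the background has the form (\ref{metric2}). The time $t(v,R)$ is determined by $R=a(t)\int_t^v d\tau/a(\tau)$, and
\begin{equation}\label{back}
b=\frac{a(t)}{a(v)(1-HR)}\;,\qquad \bar f=1-H^2R^2\;,\qquad \gamma=\frac{(1+q)H^2}{(1-HR)^2}\;,
\end{equation}
where $H$ and $q$ are evaluated at $t$. One has $t_v=b$ and $t_R=-1/(1-HR)$.

We work in the region $y\equiv H_*R\leq1/20$. As long as $HR\leq1/2$, we have $v-t\leq2R$. Since $0<dH^{-1}/dt\leq3$, this gives $H_*\leq H\leq H_*/(1-6y)$. By continuity these bounds hold throughout the region, and $HR\leq1/14$ there. Because $b(v,0)=1$ and $\gamma>0$, also $b\geq1$. Conditions (\ref{H2}) then give
\[
b=O(1)\;,\qquad \gamma=O(H_*^2)\;,\qquad \gamma_R,\ \gamma_v=O(H_*^3)\;,\qquad
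H_R,\ H_v=O(H_*^2)\;,\qquad H_{RR}=O(H_*^3)\;.
\]
Here and below, all constants depend only on $\bar w$, $C_0$ and a fixed cutoff function.

Let this cutoff $\zeta(x)$ be smooth and non-increasing, equal to $1$ for $x\leq1$ and to $0$ for $x\geq2$. We keep the background function $b$ and replace $\bar f$ by
\begin{equation}\label{fdef}
f=1-\big[1-\zeta(y/\epsilon)\big]H^2R^2-\zeta(40y)\,h\;,\qquad
h=\epsilon+(1-\epsilon)\frac{R_h(v)}{R}\;,
\end{equation}
with $\epsilon<1/80$. The metric joins the background smoothly at $y=1/20$ and is left unchanged outside. For $y\leq\epsilon$,
\begin{equation}\label{inner}
f=(1-\epsilon)\left(1-R_h/R\right)\;,
\end{equation}
while $f\geq9/10$ for $\epsilon\leq y\leq1/20$.

The only zero of $f$ in the modified region is thus $R=R_h$, where $f_R>0$. This is an apparent horizon. Future-directed causal curves obey $dv\geq0$ and $dR\leq\frac12bf\,dv$, so they cannot leave $R\leq R_h(v)$. The singularity $R=0$ is therefore hidden.

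The constant term in $h$ represents a dilute cloud of radial strings \cite{Letelier}. Its role is to dominate the stresses generated when the Schwarzschild term is superposed on the cosmological metric.

\subsection{The dominant energy condition}

The component $G_{--}$ keeps its positive background value. In the background we also have
\[
\bar G_{++}=2\pi(\rho_b+P)(1-HR)^2\;,\qquad \bar G_{+-}=4\pi(\rho_b-P)\;,
\]
\[
\bar G_{+-}+\sqrt{\bar G_{++}\bar G_{--}}-|\bar G_\perp|=8\pi(\rho_b-|P|)\;.
\]
By (\ref{H2}), each of these three quantities is at least $c_0H_*^2$, with $c_0>0$ independent of $\epsilon$. We shall use
\begin{equation}\label{hprop}
0<h\leq\epsilon+\epsilon^2/y\;,\qquad |Rh_R|\leq h\;,\qquad (Rh)_R=\epsilon\;,\qquad (Rh)_{RR}=0\;.
\end{equation}

{\em The component $G_{++}$.} For $y\leq\epsilon$, eq.~(\ref{inner}) gives $f_v\leq0$, and hence $G_{++}\geq0$.

For $\epsilon\leq y\leq1/20$ we have $f-\bar f=O(\epsilon)$. The product $\zeta(40y)h$ is non-decreasing in $v$, because $H_*$ decreases and $R_h$ does not. Its contribution to $-f_v/(bR)$ is therefore non-negative, however fast the hole grows. The other modification, $\zeta(y/\epsilon)H^2R^2$, is supported in $y\leq2\epsilon$ and contributes $O(H_*^3R)=O(\epsilon H_*^2)$. For small $\epsilon$ and some constant $C$, then,
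\begin{equation}\label{Gpp}
G_{++}\geq\bar G_{++}-C\epsilon H_*^2>0\;,\qquad
\sqrt{G_{++}G_{--}}\geq\sqrt{\bar G_{++}\bar G_{--}}-C\epsilon H_*^2\;.
\end{equation}

{\em The region $y\leq2\epsilon$.} Here $\zeta(40y)=1$, and eqs.~(\ref{G1}), (\ref{G2}) and (\ref{hprop}) give
\[
R^2G_{+-}=\epsilon+O\big(y^2(1+h)\big)\;,\qquad R^2G_\perp=O\big(y^2(1+h)\big)\;.
\]
Now $y^2(1+h)\leq2y^2+\epsilon^2y=O(\epsilon^2)$, uniformly down to $R=0$. Hence $G_{+-}>|G_\perp|$ for small $\epsilon$, and (\ref{DEC}) holds. This region includes the horizon and the whole interior.

{\em The region $2\epsilon\leq y\leq1/20$.} Here $f=\bar f-\zeta(40y)h$ with $h\leq2\epsilon$. Each radial derivative of $\zeta(40y)$ costs a factor $O(H_*)$, and these derivatives vanish unless $y\geq1/40$. Therefore
\[
G_{+-}=\bar G_{+-}+\frac{\epsilon\,\zeta(40y)}{R^2}+O(\epsilon H_*^2)\;,\qquad G_\perp=\bar G_\perp+O(\epsilon H_*^2)\;.
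\]
The string term is non-negative. For small $\epsilon$, the margins $c_0H_*^2$ absorb these errors and those in (\ref{Gpp}), so (\ref{DEC}) holds again. The first part of Result~2 is proved.

\subsection{The event horizon}

Given $R_e=c\,a(v)^k$, choose
\begin{equation}
R_h=R_e(1-\chi)\;,\qquad \chi=\frac{2kH_*R_e}{(1-\epsilon)\,b(v,R_e)}\;.
\end{equation}
Then $0\leq\chi=O(k\epsilon^2)$ and $d\chi/dv=O(k\epsilon^2H_*)$. It follows that $dR_h/dv=kH_*R_e[1+O(\epsilon^2)]\geq0$, so this choice is admissible.

Outgoing radial light rays obey $d\ln R/dv=U\equiv bf/(2R)$. By eq.~(\ref{inner}), $U=kH_*$ on $R=R_e$. This surface is therefore null, and no future-directed causal curve crosses it outward. It remains to show that every outgoing ray with $R>R_e$ escapes.

For $R_e\leq R\leq3R_h/2$, eq.~(\ref{inner}) with $b\geq1$ and $b_R\geq0$ gives $RU_R\geq(1-\epsilon)/(6R)\geq H_*$. In this range
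\[
\frac{d}{dv}\ln\frac{R}{R_e}\geq H_*\ln\frac{R}{R_e}\;.
\]
For $R\geq3R_h/2$ and $y\leq1/20$, we have $U\geq9H_*$. This follows from $f\geq(1-\epsilon)/3$ when $y\leq\epsilon$, and from $f\geq9/10$ otherwise. Since $k\leq3$ and $1+q\leq3$, both $\ln(R/R_e)$ and $\ln y$ then grow at a rate of at least $6H_*$.

The integral $\int H_*dv$ diverges. The ray therefore enters the second range permanently and then crosses $y=1/20$, where $y$ is increasing. From then on it is an outgoing ray of the exact FLRW exterior. Hence $R=R_e(v)$ is the event horizon, which completes the proof of Result~2.

\section{Limits on the growth of the horizon}

The following bounds adapt familiar arguments. The first is the area bound of Hayward, Shiromizu and Nakao \cite{HSN}, with the cosmic fluid in place of a cosmological constant. The second combines null focusing with the area law \cite{Hayward}, in the spirit of Ref.~\cite{CarrHawking}. Their interest here is that they match the two constructions.

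\medskip\noindent
{\bf Result 3.} {\em Consider an apparent horizon in a spherically symmetric spacetime, and a background with $w\geq-1$.

a) Suppose that the matter at the horizon is a perfect fluid with the background values $\rho_b(t)$ and $P(t)$, in any state of motion, plus matter obeying the DEC. Then $(2-q)H^2R_h^2<1$.

b) Suppose that the null energy condition holds, that the spacetime is exactly FLRW on and outside the Hubble sphere, and that the horizon is labelled by the ingoing cones $v$ which cross that sphere. Then $R_h(v)$ is non-decreasing and $H(v)R_h(v)\leq1$.}
\medskip

Near a future marginal sphere, any spherical metric takes the form (\ref{metric2}). The horizon is $f=0$, and it is outer when $f_R>0$. By eq.~(\ref{G1}), this is equivalent to
\begin{equation}\label{outer}
R_h^2\,G_{+-}<1\;.
\end{equation}
Any unit timelike vector $u$ satisfies $(u\cdot e_+)(u\cdot e_-)\geq1/2$. The cosmic fluid therefore contributes at least $4\pi(\rho_b-P)=(2-q)H^2$ to $G_{+-}$, and the remaining matter contributes a non-negative amount. This proves a).

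For b), the inequality $G_{++}\geq0$ at $f=0$ gives $f_v\leq0$, so that $dR_h/dv=-f_v/f_R\geq0$. Along an ingoing radial ray, $R$ is a concave function of the affine parameter, by the Raychaudhuri equation. It is stationary where the ray crosses the Hubble sphere, at some time $t_*<v$. Every sphere on the cone thus has $R\leq1/H(t_*)\leq1/H(v)$, which proves b). This last bound applies to event horizons as well.

Results~2 and~3b combine into the following criterion.

\medskip\noindent
{\em Let the background satisfy (\ref{H2}). Among spherical spacetimes that obey the DEC and are exactly FLRW on and outside the Hubble sphere, a black hole with $M=c\,a(v)^k$ at all late times exists for some $c>0$ if and only if $k\geq0$ and $a^kH$ is bounded at late times.}
\medskip

For constant $w$ the allowed range is
\begin{equation}\label{range}
0\leq k\leq\frac32(1+w)\;.
\end{equation}
In particular, a black hole in this class can comove forever if and only if $\dot a$ is bounded at late times. More generally, a smooth positive function of $v$ is a possible mass law, up to a constant factor, if and only if it is non-decreasing and its product with $H$ is bounded.

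The solutions of Result~1 fall under case a), because they consist of the background fluid plus dust of density $\rho-\rho_b\geq0$. They comove forever if $\dot a\to0$. If a background obeying (\ref{H1}) begins to accelerate, then $\dot a\to\infty$. A comoving horizon can then be sustained at least until $HR_h=1/3$, while no matter of type a) can sustain it up to $HR_h=1/\sqrt2$.

\section{Discussion and conclusions}

The singular horizons and superluminal flows found in earlier comoving black holes come from the metrics chosen, and are not required by comoving growth itself. The question raised in Ref.~\cite{FJ} has an affirmative answer for the dominant, weak and null energy conditions in all backgrounds obeying (\ref{H1}) or (\ref{H2}). Some restriction is unavoidable, since a background with $|w|>1$, such as a phantom universe, already violates the DEC far from the hole.

For the standard mixtures of cosmic fluids, a single perfect fluid suffices. The exclusion of such a source in Ref.~\cite{FJ} is a property of the generalized McVittie ansatz. Result~2 with $k=1$ supplies what the conformally Schwarzschild metrics lack \cite{SMH}, namely an exactly comoving event horizon with the DEC valid at all late times. Both families also remove the violation of the DEC present in Ref.~\cite{Cadoni}.

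Comoving growth is not compulsory, however. One and the same background admits every exponent in the range (\ref{range}), including a smooth event horizon of constant area. The conclusions of Refs.~\cite{FR24,FR26} were reached with a diagonal isotropic line element and additional assumptions at the horizon. Our examples show that they do not extend to general spherical geometries with a radial flux. Under the hypotheses of Result~3, permanent comoving growth is impossible in a universe that accelerates with $\dot a\to\infty$, and so is the law $k=3$.

These results have definite limits. All the solutions are spherical, and the holes grow by accretion. The fluid of Sec.~III has a Lagrangian, but its sound speed vanishes, so in a radiation era it does not obey $P=\rho/3$ locally. The stress-energy tensor of Sec.~IV is read off from the metric. It is conserved and obeys the DEC, but we have not derived it from a microscopic model, and the constant $\epsilon$ has not been optimized. Which of the allowed laws can be realized by a barotropic fluid with non-zero sound speed, and whether they are stable against non-spherical perturbations, remain open questions.

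\end{document}
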